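\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=2.5cm]{geometry}

\title{Associative extensions of the Moyal algebra \\
       of tempered distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sss}{\boldsymbol{s}}
\newcommand{\x}{\times}
\newcommand{\bt}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\wt}{\widetilde}
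\newcommand{\tr}{\operatorname{tr}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\duo}[2]{\langle#1,#2\rangle}
\newcommand{\scal}[2]{(#1\mathbin|#2)}
\newcommand{\kb}[2]{\lvert#1\rangle\langle#2\rvert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{corl}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}

\begin{document}

\maketitle

\begin{abstract}
The Moyal algebra $\sM$ is the largest $*$-algebra of tempered
distributions on $\bR^{2N}$ to which the twisted product extends by
duality. It is shown here not to be maximal as an associative algebra:
it lies in exactly $2^{2^{\aleph_0}}$ maximal $*$-algebras of tempered
distributions, all of them Fourier invariant. In every $*$-algebra
containing $\sM$, the product is matrix multiplication, with divergent
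series summed by a uniquely determined shift-invariant method. The
methods which occur are found, as are the Wigner functions which can be
adjoined to~$\sM$. On the other hand, a $*$-algebra containing the
Schwartz functions and the distributions of compact support lies
in~$\sM$ as soon as its product is positive or measurable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The purpose of this article is to find out how far the twisted product
can be extended, as an associative operation, among tempered
distributions on phase space. Gracia-Bond\'{\i}a and
V\'arilly~\cite{GBV1,GBV2}, building on work of
Antonets~\cite{Antonets}, extended it to the Moyal algebra $\sM$ of
two-sided multipliers of the Schwartz space. Their main result is that
$\sM$ is a Fourier-invariant $*$-algebra containing the Schwartz
functions, the polynomials and the distributions of compact support.
They also observed that a second round of duality yields nothing new
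\cite[Remark~3]{GBV1}. Much has been learned about $\sM$
\cite{Maillard,Lassner,Hansen,Gayral}, and the construction has been
carried over to other test spaces and to Hilbert algebras
\cite{Soloviev1,Soloviev2,Mantoiu}. The sharpest maximality statements
known to us are those of Cia\'s and Piszczek~\cite{CiasP}: $\sM$ is the
algebra of all double centralizers of the Schwartz algebra, and it is
the maximal operator $*$-algebra on the Schwartz space of wave
functions. In these statements the test space is assumed from the
outset to be an ideal, or an invariant domain. Other algebras of
distributions have been defined by conditions on wave front sets or
supports~\cite{BahnsS,Qin}, but we know of none which properly
contains~$\sM$.

One would like to drop that assumption, and to say that $\sM$ is the
largest associative $*$-algebra of tempered distributions with the
properties just listed. We prove that this is true whenever the product
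is positive or measurable, and that it is false in general. There are
strictly larger algebras with all those properties. Among them are
normal spaces of distributions with a separately continuous product,
which agrees with the matrix product wherever the latter converges
absolutely. We then describe all extensions of~$\sM$. Each one
determines a method for summing divergent series, and lies between a
smallest and a largest algebra attached to that method. The only
obstruction to the existence of such a method turns out to be the series
$1 + 1 + 1 + \cdots$. Our construction uses the axiom of choice, and we
show that some such use is unavoidable.

Several of the ideas have precedents. The passage from an algebra to a
space with a Hermitian form is modelled on the theory of primitive
rings with minimal ideals~\cite{Jacobson}. Enlarging a Hilbert space by
singular vectors, at the price of an indefinite form, goes back at least
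to Berezin~\cite{Berezin}. The reduction of modules and invariant forms
to sequence spaces and shift-invariant functionals follows the pattern
set by Calkin and Pietsch for operator ideals and their traces
\cite{Calkin,Pietsch}.

The plan is the following. In Sec.~\ref{sec:domains}, we define twisted
algebras and represent them on spaces of generalized state vectors. In
Sec.~\ref{sec:regular}, we show that $\sM$ is the largest positive or
measurable one (Theorem~\ref{th:rigidity}). In Sec.~\ref{sec:blocks}, we
put $\sM$ in block form and find its invariant subspaces. In
Sec.~\ref{sec:summation}, we attach a summation method to each extension
of $\sM$, and conversely (Theorem~\ref{th:structure}). In
Sec.~\ref{sec:larger}, we construct and count the maximal extensions
(Theorem~\ref{th:maximal}), and we decide which Wigner functions they
contain (Theorem~\ref{th:gaps}).

\section{Twisted algebras and their domains}
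\label{sec:domains}

We adopt the conventions of~\cite{GBV1}. Thus $0 \in \bN$,
$\sS_2 := \sS(\bR^{2N})$, and $\sE'_2$ is the space of distributions of
compact support. Integrals, and the bilinear pairing $\duo{T}{f}$, refer
to $(2\pi)^{-N}$ times Lebesgue measure. With $s'Jt$ the symplectic
form, the twisted product and convolution on $\sS_2$ are
\begin{align*}
(f \x g)(u) &= \iint f(u + s) g(u + t) \,e^{is'Jt} \,ds \,dt,
\\
(f \diamond g)(u) &= \int f(u - t) g(t) \,e^{-iu'Jt} \,dt.
\end{align*}
For $T \in \sS'_2$, the products $T \x f$ and $f \x T$ are defined by
transposition. The Moyal algebra $\sM$ consists of those $T$ for which
both lie in $\sS_2$ for all $f \in \sS_2$.

Let $\sss$ and $\sss'$ be the spaces of rapidly decreasing and of
polynomially bounded sequences indexed by $\bN^N$. Let $(e_n)$ be the
standard basis, and put $\scal{x}{y} := \sum_n \bar x_n y_n$ when $x$ or
$y$ lies in~$\sss$. We use the following facts from \cite{GBV1}
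and~\cite[Theorem~1]{GBV2}; for the multi-index form, see
\cite[Sec.~2]{Gayral}.

\begin{enumerate}
\item[(P1)]
There are functions $f_{mn} \in \sS_2$, for $m,n \in \bN^N$, such that
the expansion $T = \sum T_{mn} f_{mn}$ identifies $\sS'_2$ with the
polynomially bounded matrices and $\sS_2$ with the rapidly decreasing
ones. Complex conjugation $T \mapsto T^*$ is the matrix adjoint, and
$\duo{T}{f} = 2^N \sum T_{mn} f'_{nm}$ if $f$ has matrix $(f'_{mn})$.
\item[(P2)]
$T \in \sM$ iff $T\sss \subset \sss$ and $T^*\sss \subset \sss$. Such a
$T$ also acts on $\sss'$. Twisted products with one factor in $\sM$ are
matrix products. Moreover, $\sE'_2 \subset \sM$.
\item[(P3)]
The function $H := \frac12 |u|^2$ and the Dirac measure $\dl$ are
diagonal matrices, with entries $2|n| + N$ and $(-1)^{|n|}$. The two
symplectic Fourier transforms of $T$ are $T \x \dl$ and $\dl \x T$. The
ordinary one is $\sF T = U \x T \x U$, where $U$ is diagonal with
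entries $(-i)^{|n|}$. Also, $f \diamond g = f \x \dl \x g$ and
$(\dl \x f \x \dl)(u) = f(-u)$.
\item[(P4)]
For $T \in \sS'_2$, the map $f \mapsto T \x f$ sends $\sS_2$
continuously into a space $\sO_T$ of smooth functions, and
$(T \x f)(0) = \duo{T}{f \x \dl}$.
\end{enumerate}

For $x,y \in \sss'$ we write $\kb{x}{y}$ for the distribution with
matrix $(x_m \bar y_n)$. Up to normalization, it is the Wigner function
of the generalized states with Hermite coefficients $x$ and~$y$. We
abbreviate $\hat x := \kb{x}{e_0}$.

\begin{defn}
A \textit{twisted algebra} is a linear subspace $\sA$ with
$\sS_2 \subset \sA = \sA^* \subset \sS'_2$, together with an associative
bilinear product $\circ$ such that
$$
(S \circ T)^* = T^* \circ S^*, \qquad T \circ f = T \x f
\qquad (S,T \in \sA,\ f \in \sS_2).
$$
It is \textit{maximal} if it is not a proper subalgebra of another
twisted algebra.
\end{defn}

It follows that $f \circ T = f \x T$ also. No continuity is required.

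\begin{defn}
A \textit{domain} is a linear space $D$ with
$\sss \subset D \subset \sss'$, together with a Hermitian form $\bt$,
possibly indefinite, such that $\bt(\phi,x) = \scal{\phi}{x}$ for
$\phi \in \sss$, $x \in D$. We denote by $\sA^+(D,\bt)$ the $*$-algebra
of linear maps $\theta \colon D \to D$ which have an adjoint
$\theta^\dagger \colon D \to D$ with respect to~$\bt$.
\end{defn}

The form $\bt$ is nondegenerate, so adjoints are unique.

\begin{prop}
\label{pr:domains}
\begin{enumerate}
\item[\textup{(1)}]
Restriction to $\sss$ identifies $\sA^+(D,\bt)$ with a twisted algebra.
It contains $\kb{x}{y}$ for $x,y \in D$, acting by
$z \mapsto \bt(y,z)\,x$.
\item[\textup{(2)}]
For each twisted algebra $\sA$ there is exactly one domain $(D,\bt)$
such that $\sA$ is a subalgebra of $\sA^+(D,\bt)$ containing $\kb{x}{y}$
for all $x,y \in D$.
\item[\textup{(3)}]
In that case, each $A \in \sA \cap \sM$ acts on $D$ by its matrix, and
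$T \circ A = T \x A$, $A \circ T = A \x T$ for all $T \in \sA$.
Furthermore, $\sA \subset \sM$ iff $D = \sss$.
\end{enumerate}
\end{prop}

\begin{proof}
(1)~The form $\scal{\phi}{\theta\psi} = \scal{\theta^\dagger\phi}{\psi}$
is separately continuous on $\sss \x \sss$, hence continuous. So
$\theta$ is given on $\sss$ by a matrix $T \in \sS'_2$, and
$\theta^\dagger$ by~$T^*$. If $T = 0$, then
$\scal{\phi}{\theta x} = \bt(\theta^\dagger\phi, x) = 0$ for all
$\phi \in \sss$ and $x \in D$, so $\theta = 0$. A matrix $f \in \sS_2$
maps $\sss'$ into $\sss$, and
$\bt(x,fy) = \scal{x}{fy} = \scal{f^*x}{y} = \bt(f^*x,y)$. Hence
$f \in \sA^+(D,\bt)$, and $\theta f\psi = Tf\psi$ shows that
$T \circ f = T \x f$. Finally, $z \mapsto \bt(y,z)x$ has the adjoint
$z \mapsto \bt(x,z)y$, and its matrix is $\kb{x}{y}$.

(2)~By (1), we are forced to define $D$ and $\bt$ by
\begin{equation}
D := \set{x \in \sss' : \hat x \in \sA}, \qquad
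\hat x^* \circ \hat y = \bt(x,y) f_{00}.
\label{eq:domain}
\end{equation}
The second equation makes sense because $\hat x^* \circ \hat y$ is
unchanged on multiplication by $f_{00}$ on either side. The form $\bt$
is Hermitian, and it equals $\scal{x}{y}$ if $y \in \sss$, since then
$\hat y \in \sS_2$.

For $T \in \sA$ and $x \in D$, we have
$(T \circ \hat x) \x f_{00} = T \circ \hat x$. Thus
$T \circ \hat x = \widehat{\theta x}$ for a unique $\theta x \in D$. The
map $T \mapsto \theta$ is a homomorphism, and $\theta\phi = T\phi$ for
$\phi \in \sss$. The identity
$\hat x^* \circ (T \circ \hat y) = (T^* \circ \hat x)^* \circ \hat y$
shows that $T^*$ provides an adjoint for~$\theta$. So $\sA$ is a
subalgebra of $\sA^+(D,\bt)$, and it contains
$\hat x \circ \hat y^* = \kb{x}{y}$.

(3)~If $A$ acts on $D$ as $\theta$, then
$\scal{\phi}{\theta x} = \bt(A^*\phi,x) = \scal{\phi}{Ax}$, because
$A^*\phi \in \sss$. For the same reason $(T \circ A)\phi = T(A\phi)$.
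This gives one product formula, and the involution gives the other. If
$D = \sss$, then $\sA \subset \sM$ by~(P2). Conversely,
$\hat x \in \sM$ implies $x = \hat x e_0 \in \sss$.
\end{proof}

We call $(D,\bt)$ \textit{the domain of} $\sA$. Note that
$T\sss \subset D$ for every $T \in \sA$.

\section{Positive and measurable products}
\label{sec:regular}

Let $\omega(T) := T_{00} = 2^{-N} \duo{T}{f_{00}}$ be the vacuum
expectation value. Let $B$ be the closed unit ball of $\bR^{2N}$, and
regard $L^1(B)$ as a subspace of $\sE'_2$. We shall need Banach's
theorem that a Baire measurable linear functional on a separable Banach
space is continuous \cite[Theorem~9.10]{Kechris}.

\begin{thm}
\label{th:rigidity}
For a twisted algebra $\sA$ containing $\sE'_2$, the following are
equivalent:
\begin{enumerate}
\item[\textup{(a)}]
$\sA$ is a subalgebra of $\sM$;
\item[\textup{(b)}]
$\omega(T^* \circ T) \geq 0$ for all $T \in \sA$;
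\item[\textup{(c)}]
for each $T \in \sA$, the functional
$\lambda_T(g) := \omega(T^* \circ g \circ T)$ is Baire measurable on
$L^1(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a), and put $\phi := Te_0 \in \sss$. Then
$\omega(T^* \circ T) = \|\phi\|^2$, and $\lambda_T$ is integration
against the Schwartz function $2^{-N} \kb{\phi}{\phi}$. So (b) and (c)
hold.

For the converses, let $(D,\bt)$ be the domain of~$\sA$. Both $\dl$ and
$H \x \dl$ are supported at the origin, so
$H = (H \x \dl) \x \dl \in \sA$. Thus $D$ is invariant under $H$
and~$\dl$. It is therefore enough to show that $D \subset \ell^2$, for
then $H^k x \in \ell^2$ for all $k$ and all $x \in D$, so that
$D = \sss$.

Assume (b). By \eqref{eq:domain}, the form $\bt$ is nonnegative. If
$\phi$ is a finite truncation of $x \in D$, then
$0 \leq \bt(x - \phi, x - \phi) = \bt(x,x) - \|\phi\|^2$. Hence
$x \in \ell^2$.

Assume (c), and let $x \in D$. On splitting $x$ into its even and odd
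parts, we may suppose that $\dl x = \pm x$. By Banach's theorem, there
is a constant $C$ with $|\lambda_{\hat x}(g)| \leq C \|g\|_1$. For
$\nu \geq 2$, choose a smooth even function $g_\nu \geq 0$ of
integral~$1$, supported in $|u| \leq 1/\nu$. By (P3), it commutes
with~$\dl$. The function $g_\nu \diamond g_\nu = g_\nu \x \dl \x g_\nu$
lies in $\sS_2$, is supported in $B$, and has $L^1$-norm at most~$1$.
Consequently,
$$
\|g_\nu x\|^2 = |\scal{x}{g_\nu \dl g_\nu x}|
= |\lambda_{\hat x}(g_\nu \diamond g_\nu)| \leq C.
$$
Now $(g_\nu x)_n = 2^{-N} \duo{\hat x \x f_{0n}}{g_\nu}$. By (P4), the
function $\hat x \x f_{0n}$ is smooth, and its value at the origin is
$2^N (-1)^{|n|} x_n$. Thus $|(g_\nu x)_n| \to |x_n|$ as
$\nu \to \infty$, and Fatou's lemma gives $\|x\|^2 \leq C$.
\end{proof}

\begin{corl}
\label{cr:topological}
A twisted algebra $\sA$ containing $\sE'_2$ is a subalgebra of $\sM$ in
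each of the following cases.
\begin{enumerate}
\item[\textup{(1)}]
Each map $T \mapsto S \circ T$ is Borel measurable for the topology
induced by~$\sS'_2$.
\item[\textup{(2)}]
$\sA$ has a locally convex topology for which the product is separately
continuous and the inclusion $\sA \subset \sS'_2$ is continuous; and
either the inclusion $\sE'_2 \subset \sA$ is continuous, or $\sA$ is
webbed (for instance, a Fr\'echet or an LF space).
\end{enumerate}
\end{corl}

\begin{proof}
(1)~Since $\duo{g \x T}{h} = \duo{g}{T \x h}$, the map
$g \mapsto g \circ T = g \x T$ is continuous from $L^1(B)$ to $\sS'_2$,
by~(P4). So $\lambda_T$ is Borel measurable.

(2)~The inclusion $L^1(B) \subset \sA$ is continuous. In the webbed case
this follows from De~Wilde's theorem that a linear map with closed graph
from a Banach space into a webbed space is continuous
\cite[Theorem~24.31]{MeiseV}. So $\lambda_T$ is continuous.
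\end{proof}

\begin{remk}
\label{rk:choice}
The proof of Theorem~\ref{th:rigidity} needs only the axiom of dependent
choice, DC. Shelah~\cite{Shelah} showed that, if ZF is consistent, so is
ZF${}+{}$DC together with the statement that every subset of a Polish
space has the Baire property. In that theory (c) always holds, and $\sM$
is the largest twisted algebra containing $\sE'_2$, with no further
hypothesis. Theorem~\ref{th:maximal} below refutes this in ZFC. The
unconditional maximality of $\sM$ is therefore independent of
ZF${}+{}$DC.
\end{remk}

\section{The block form of the Moyal algebra}
\label{sec:blocks}

Roughly speaking, an element of $\sM$ links the energy $E$ only with
energies between $E^{1/k}$ and $E^k$. It is thus almost a band matrix on
the scale of $\log\log E$. To make this precise, put
$$
\rho_j := 2^{2^j} \qquad (j \in \bN),
$$
so that $\rho_{j+1} = \rho_j^2$. The $j$th \textit{block} is the set of
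$n \in \bN^N$ with $\rho_j \leq |n| + 2 < \rho_{j+1}$. It has at most
$\rho_{j+1}^N$ elements. Let $P_j$ be the corresponding coordinate
projector, and choose one basis vector $\eps_j$ in each block, with
$\eps_0 = e_0$. For $x,y \in \sss'$ and a scalar sequence $c$, we write
$$
[x,y] := \bigl( \scal{P_j x}{P_j y} \bigr)_{j\in\bN}, \qquad
\tilde c := \sum_j c_j \eps_j.
$$

Let $\sR$ be the ring of complex sequences $a$ such that
$|a_j| \leq \rho_j^l$ for some $l \in \bN$ and all~$j$. Constant factors
can be absorbed in $l$, since $\rho_j \geq 2$. Let $\sR_0$ be the ideal
of sequences which are $O(\rho_j^{-k})$ for every~$k$. A sequence $x$
lies in $\sss'$ iff $[x,x] \in \sR$, and in $\sss$ iff
$[x,x] \in \sR_0$.

A \textit{gauge} is an unbounded nondecreasing function
$\ka \colon \bN \to [0,\infty)$. We set
$$
w^\ka_{ij} := \rho_{\max(i,j)}^{-\ka(|i-j|)}, \qquad
(W_\ka a)_i := \sup_j w^\ka_{ij} |a_j|.
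$$
These weights are symmetric, they are at most $1$, and
$w^{2\ka}_{ij} = (w^\ka_{ij})^2$. Moreover,
\begin{equation}
C_\ka := \sup_i \sum_j w^\ka_{ij} < \infty, \qquad
w^\ka_{ij} \leq \min(w^\ka_{ik}, w^\ka_{kj})
\quad\text{if } i \leq k \leq j.
\label{eq:weights}
\end{equation}
The first assertion holds because $w^\ka_{ij} \leq \rho_j^{-1}$ once
$\ka(|i - j|) \geq 1$, and the second by monotonicity. If
$|a_j| \leq \rho_j^l$ for all $j$, if $k \geq 0$, and if
$\ka(r) \geq k + l$ with $r \geq 1$, then
\begin{equation}
(W_\ka a)_i \leq \max \Bigl( \rho_i^{-k},\ \max_{|j-i|<r} |a_j| \Bigr).
\label{eq:tails}
\end{equation}
In particular, $W_\ka$ maps $\sR$ into itself.

The next lemma recasts the known matrix description of~$\sM$
\cite{GBV2,Hansen,CiasP}.

\begin{lema}
\label{lm:band}
A matrix $A$ lies in $\sM$ iff there are a gauge $\ka$ and $l \in \bN$
such that
\begin{equation}
\|P_i A P_j\| \leq \rho_{\min(i,j)}^l \,w^\ka_{ij}
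\qquad\text{for all } i,j.
\label{eq:band}
\end{equation}
\end{lema}

\begin{proof}
By (P2) and the closed graph theorem, $A \in \sM$ iff for each
$k \in \bN$ there is $l(k) \in \bN$ such that $A$ and $A^*$ both satisfy
\begin{equation}
\|P_i A P_j\| \leq \rho_i^{-k} \rho_j^{l(k)}
\qquad\text{for all } i,j.
\label{eq:Koethe}
\end{equation}
Suppose this holds. Choose $0 = r_0 < r_1 < \cdots$ with
$l(2k) \leq k\,2^{r_k}$ for $k \geq 1$, and put $\ka := k$ on
$[r_k,r_{k+1})$. Let $i \geq j$ and $k := \ka(i - j)$. If $k \geq 1$,
then $\rho_j^{l(2k)} \leq \rho_i^k$, so \eqref{eq:Koethe} with $2k$ in
place of $k$ gives $\|P_i A P_j\| \leq \rho_i^{-k}$. If $k = 0$, it
gives the bound $\rho_j^{l(0)}$. The case $i < j$ follows on
using~$A^*$. Thus \eqref{eq:band} holds with $l = l(0)$.

Conversely, assume \eqref{eq:band}, and choose $r$ with $\ka(r) \geq k$.
For $|i - j| \geq r$ we get the bound $\rho_i^{-k} \rho_j^l$. For
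$|i - j| < r$ we get
$\rho_j^l \leq \rho_i^{-k} \rho_j^{l + k2^r}$. The same holds for $A^*$,
which proves~\eqref{eq:Koethe}.
\end{proof}

\begin{defn}
A nonzero ideal $I$ of $\sR$ is \textit{admissible} if
$W_\ka I \subset I$ for every gauge~$\ka$.
\end{defn}

Let $I$ be admissible. Since $\sR$ contains the bounded sequences,
$a \in I$ and $|b| \leq |a|$ imply $b \in I$. Taking a gauge which
vanishes on $[0,r]$, we see that
\begin{equation}
a \in I \implies \Bigl( \max_{|i-j|\leq r} |a_i| \Bigr)_{j\in\bN} \in I.
\label{eq:spread}
\end{equation}
So $I$ is invariant under the left and right shifts, and it contains
$\iota := (1,0,0,\dots)$. Every element of $\sR_0$ is dominated by a
multiple of some $W_\ka \iota = (\rho_j^{-\ka(j)})_j$. Hence
$\sR_0 \subset I$.

\begin{prop}
\label{pr:modules}
The assignment $I \mapsto D_I := \set{x \in \sss' : [x,x] \in I}$ is a
bijection from the admissible ideals onto the nonzero $\sM$-invariant
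subspaces of~$\sss'$. If $x,y \in D_I$, then $[x,y] \in I$.
\end{prop}

\begin{proof}
The inequality $2\,|[x,y]| \leq [x,x] + [y,y]$ gives the last assertion,
and shows that $D_I$ is a subspace. Let $A$ satisfy \eqref{eq:band} with
the gauge written as~$2\ka$. Then
$\|P_i Ax\| \leq C_\ka \rho_i^l \sup_j w^\ka_{ij} \|P_j x\|$, that is,
$$
[Ax,Ax]_i \leq C_\ka^2 \,\rho_i^{2l} \,(W_{2\ka}[x,x])_i.
$$
So $D_I$ is invariant. It determines $I$, since $a \in I$ iff
$\wt{|a|^{1/2}} \in D_I$.

Now let $D \neq 0$ be an invariant subspace. We claim that
\begin{equation}
x \in D, \quad [y,y]_i \leq \rho_i^{2l} \,(W_{2\ka}[x,x])_i
\ \text{ for all } i \quad\implies\quad y \in D.
\label{eq:domination}
\end{equation}
For each $i$ with $P_i y \neq 0$, choose $j(i)$ such that
$\|P_i y\| \leq 2 \rho_i^l \,w^\ka_{i,j(i)} \|P_{j(i)} x\|$. By
Lemma~\ref{lm:band}, the matrices
$$
A := \sum_{i \,:\, P_i y \neq 0} \rho_i^{-l-1} \,
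\frac{\kb{P_i y}{P_{j(i)} x}}{\|P_{j(i)} x\|^2}\,, \qquad
\Lambda := \sum_i \rho_i^{l+1} P_i
$$
lie in $\sM$. Since $y = \Lambda Ax$, the claim is proved.

Put $I := \set{a \in \sR : \wt{|a|^{1/2}} \in D}$. By
\eqref{eq:domination}, $x \in D$ iff $[x,x] \in I$. For the same reason,
$I$ is stable under each $W_\ka$, under domination, and under
multiplication by~$\sR$. It is stable under addition because
$|a + b|^{1/2} \leq |a|^{1/2} + |b|^{1/2}$. Thus $I$ is admissible and
$D = D_I$.
\end{proof}

\section{Extensions and summation methods}
\label{sec:summation}

We now look for the forms on $D_I$ which are compatible with~$\sM$. They
will be given by functionals obeying Hardy's axioms for the sum of a
divergent series \cite[Sec.~1.3]{Hardy}.

\begin{defn}
A \textit{summation method} is a pair $(I,\sg)$, where $I$ is an
admissible ideal and $\sg \colon I \to \bC$ is a linear functional, real
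on real sequences, such that
\begin{equation}
\sg(a_0,a_1,a_2,\dots) = a_0 + \sg(a_1,a_2,a_3,\dots)
\qquad\text{for all } a \in I.
\label{eq:Hardy}
\end{equation}
It is \textit{regular} if $\sg(a) = \sum_j a_j$ whenever $a \in I$ and
the series converges.
\end{defn}

Write $(\Delta b)_j := b_j - b_{j-1}$, with $b_{-1} := 0$. Then
\eqref{eq:Hardy} is equivalent to
\begin{equation}
\sg(\iota) = 1, \qquad \sg(\Delta b) = 0 \quad\text{for all } b \in I.
\label{eq:stable}
\end{equation}
If $a \in \sR_0$, then $a - (\sum_j a_j)\,\iota = \Delta b$, where
$b_j := -\sum_{i>j} a_i$ defines an element of~$\sR_0$. So every method
gives the ordinary sum on~$\sR_0$. It follows that $D_I$ is a domain for
the form
$$
\bt_\sg(x,y) := \sg([x,y]).
$$
We define two spaces of distributions:
$$
\sA^-(I,\sg) := \sM + \operatorname{span}\set{\kb{x}{y} : x,y \in D_I},
\qquad \sA^+(I,\sg) := \sA^+(D_I,\bt_\sg).
$$
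Here is the structure theorem.

\begin{thm}
\label{th:structure}
\begin{enumerate}
\item[\textup{(1)}]
For every summation method, $\sA^+(I,\sg)$ is a twisted algebra
containing $\sM$, and $\sA^-(I,\sg)$ is a $*$-subalgebra of it.
\item[\textup{(2)}]
For every twisted algebra $\sA$ containing $\sM$, there is exactly one
summation method such that
$\sA^-(I,\sg) \subset \sA \subset \sA^+(I,\sg)$ as subalgebras. We have
$\sA = \sM$ iff $I = \sR_0$. The product of $S,T \in \sA$ is given by
\begin{equation}
(S \circ T)_{mn} = \sg \biggl( \Bigl(
\sum_{k \,\in\, \text{\rm block } j} S_{mk} T_{kn} \Bigr)_{j\in\bN}
\biggr).
\label{eq:product}
\end{equation}
\item[\textup{(3)}]
Every such $\sA$ is invariant under the ordinary and symplectic Fourier
transforms, under differentiation, and under multiplication by
polynomials. It is also a $*$-algebra for the twisted convolution
$S \circ \dl \circ T$.
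\end{enumerate}
\end{thm}

\begin{proof}
(1)~We must show that $\bt_\sg(x,Ay) = \bt_\sg(A^*x,y)$ for $A \in \sM$
and $x,y \in D_I$. Put $c_{ij} := \scal{P_i x}{A P_j y}$. Then
$[x,Ay]_i = \sum_j c_{ij}$ and $[A^*x,y]_j = \sum_i c_{ij}$, each series
being absolutely convergent. Taking partial sums, we find
$$
[x,Ay] - [A^*x,y] = \Delta b, \qquad
b_k := \sum_{i \leq k < j} (c_{ij} - c_{ji}).
$$
Let $A$ satisfy \eqref{eq:band} with the gauge $2\ka$, and set
$a := [x,x] + [y,y] \in I$. For $i \leq k < j$, the second part of
\eqref{eq:weights} gives
$$
|c_{ij}| + |c_{ji}|
\leq \tfrac12 \rho_i^l \,w^{2\ka}_{ij} \,(a_i + a_j)
\leq \rho_k^l \,w^\ka_{ij} \,(W_\ka a)_k.
$$
Hence $|b_k| \leq C_\ka (k + 1) \rho_k^l \,(W_\ka a)_k$. So $b \in I$,
and $\sg(\Delta b) = 0$ by~\eqref{eq:stable}. This proves that
$\sM \subset \sA^+(I,\sg)$. The span of the $\kb{x}{y}$ is a $*$-ideal
of $\sA^+(I,\sg)$, so $\sA^-(I,\sg)$ is a $*$-subalgebra.

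(2)~Let $(D,\bt)$ be the domain of~$\sA$. By
Propositions~\ref{pr:domains} and~\ref{pr:modules}, $D = D_I$ for a
unique admissible ideal $I$, and $\bt(x,Ay) = \bt(A^*x,y)$ for all
$A \in \sM$. We have to show that $\bt = \bt_\sg$ for a unique
method~$\sg$.

Let $\ga$ be a nonnegative sequence with $\ga^2 \in I$. Let $x,y \in D$
satisfy $\|P_j x\| \leq \ga_j$ and $\|P_j y\| \leq \ga_j$ for all~$j$. We
read $0/0$ as~$0$. The block diagonal matrix
$X := \sum_j \kb{P_j x}{\eps_j}/\ga_j$ lies in $\sM$, and
$x = X \tilde\ga$. Therefore
\begin{equation}
\bt(x,y) = \bt(\tilde\ga, X^* y)
= \bt\bigl( \tilde\ga, \wt{[x,y]/\ga} \bigr).
\label{eq:reduction}
\end{equation}
Given $a \in I$, choose such a $\ga$ with $\ga^2 \geq |a|$, and define
$$
\sg(a) := \bt\bigl( \tilde\ga, \wt{a/\ga} \bigr).
$$
If $\ga' \geq \ga$ is another choice, apply \eqref{eq:reduction} with
$\ga'$ to the vectors $x = \tilde\ga$ and $y = \wt{a/\ga}$, for which
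$[x,y] = a$. This shows that $\ga'$ gives the same value. Finitely many
choices have a common majorant, so $\sg$ is well defined and linear. By
\eqref{eq:reduction}, $\bt(x,y) = \sg([x,y])$ for all $x,y \in D$.

Every $a \in I$ has the form $[\tilde c, \tilde d]$ with
$\tilde c, \tilde d \in D$. Hence $\sg$ is unique, and it is real because
$\bt$ is Hermitian. The shift $V := \sum_j \kb{\eps_{j+1}}{\eps_j}$ lies
in $\sM$ by Lemma~\ref{lm:band}, and $V^* V \tilde d = \tilde d$. So
$\bt(V\tilde c, V\tilde d) = \bt(\tilde c, \tilde d)$, which says that
$\sg(0,a_0,a_1,\dots) = \sg(a)$. Also $\sg(\iota) = \bt(e_0,e_0) = 1$.
Thus \eqref{eq:stable} holds.

The inclusions, the uniqueness of $(I,\sg)$ and the criterion for
$\sA = \sM$ now follow from Proposition~\ref{pr:domains}.
Formula~\eqref{eq:product} is the identity
$(S \circ T)_{mn} = \bt(S^* e_m, T e_n)$.

(3)~By Proposition~\ref{pr:domains}(3), $\sA$ is an $\sM$-submodule of
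$\sS'_2$ on both sides. The Fourier transforms are multiplications by
elements of $\sM$, by~(P3). Differentiation and pointwise multiplication
by a coordinate are linear combinations of left and right twisted
multiplications by coordinates \cite[Sec.~3]{GBV1}. The last assertion
holds because $\dl = \dl^* \in \sA$.
\end{proof}

\section{Algebras larger than $\sM$}
\label{sec:larger}

It remains to see which summation methods exist. From now on we use the
axiom of choice freely. We write $\one := (1,1,1,\dots)$. An admissible
ideal contains the finitely supported sequences; so if it is proper,
none of its elements is eventually bounded away from zero.

\begin{lema}
\label{lm:methods}
An admissible ideal $I$ carries a summation method iff $I \neq \sR$. In
that case it carries a regular one.
\end{lema}

\begin{proof}
If $\one \in I$, then \eqref{eq:Hardy} gives
$\sg(\one) = 1 + \sg(\one)$, which is absurd.

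Suppose that $I \neq \sR$. Every convergent sequence in $I$ then has
limit zero. So there is a linear functional $L$ on $\sR$ which vanishes
on $I$ and equals the limit on convergent sequences. We define it on
real sequences first, and then complexify. Put
\begin{equation}
\sg(a) := L(a_0,\ a_0 + a_1,\ a_0 + a_1 + a_2,\ \dots).
\label{eq:partial-sums}
\end{equation}
This gives the ordinary sum of every convergent series, and
$\sg(\Delta b) = L(b) = 0$ for $b \in I$.
\end{proof}

For $a \in \sR$ and $k,r \in \bN$, let
$$
E_{kr}(a) := \set{j \in \bN :
|a_i| \leq \rho_j^{-k} \text{ whenever } |i - j| \leq r}.
$$
For a free ultrafilter $p$ on $\bN$, let $I_p$ be the set of $a \in \sR$
such that $E_{kr}(a) \in p$ for all $k$ and~$r$.

\begin{lema}
\label{lm:ultrafilters}
Each $I_p$ is a proper admissible ideal, and each proper admissible
ideal is contained in some~$I_p$. A sequence $a \in \sR$ lies in a
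proper admissible ideal iff all the sets $E_{kr}(a)$ are infinite.
\end{lema}

\begin{proof}
Let $|a_j|, |b_j| \leq \rho_j^l$ for all $j$, and choose $r' \geq 1$ with
$\ka(r') \geq k2^r + l$. For $|i - j| \leq r$, we have
$\rho_i \leq \rho_j^{2^r}$ and $\rho_j \leq \rho_i^{2^r}$. Together with
\eqref{eq:tails}, this yields
\begin{gather*}
E_{k+1,r}(a) \cap E_{k+1,r}(b) \subset E_{kr}(a + b),
\\
E_{k + l2^r,\,r}(a) \subset E_{kr}(ab), \qquad
E_{k,\,r+r'}(a) \subset E_{kr}(W_\ka a).
\end{gather*}
Since $\iota \in I_p$ and $\one \notin I_p$, the first assertion
follows.

Let $I$ be proper and $a \in I$. By \eqref{eq:spread}, the sequence
$j \mapsto \rho_j^k \max_{|i-j|\leq r} |a_i|$ lies in~$I$. It cannot
exceed $1$ for all large $j$, so $E_{kr}(a)$ is infinite. Moreover,
$$
E_{k+k',\,r+r'}(|a| + |a'|) \subset E_{kr}(a) \cap E_{k'r'}(a').
$$
So the sets $E_{kr}(a)$, for $a \in I$, all belong to one free
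ultrafilter $p$, and $I \subset I_p$. Finally, if the sets $E_{kr}(a)$ of
a single sequence $a$ are infinite, they too belong to one free
ultrafilter, since they decrease with $k$ and~$r$.
\end{proof}

\begin{thm}
\label{th:maximal}
\begin{enumerate}
\item[\textup{(1)}]
The Moyal algebra is not maximal. It is contained in exactly
$2^{2^{\aleph_0}}$ maximal twisted algebras, and no twisted algebra
contains all of them.
\item[\textup{(2)}]
Each of these has the form $\sA^+(I,\sg)$. Conversely, if $I$ is maximal
among the proper admissible ideals, then $\sA^+(I,\sg)$ is maximal for
every method $\sg$ on~$I$.
\item[\textup{(3)}]
If $\sg$ is regular and $S,T \in \sA^+(I,\sg)$, then
$(S \circ T)_{mn} = \sum_k S_{mk} T_{kn}$ whenever this series converges
absolutely.
\end{enumerate}
\end{thm}

\begin{proof}
(1)~Partition $\bN$ into the intervals $Q_\nu := [\nu^2, (\nu + 1)^2)$.
For $Y \subset \bN$, let $\chi_Y$ be the indicator function of
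$\bigcup_{\nu\in Y} Q_\nu$. Given a free ultrafilter $q$, let $p(q)$ be
its image under the midpoint map $\nu \mapsto \nu^2 + \nu$. The set
$E_{kr}(\chi_Y)$ contains $\nu^2 + \nu$ whenever $\nu \notin Y$ and
$\nu \geq r$. Hence
$$
Y \notin q \implies \chi_Y \in I_{p(q)}.
$$
Taking $Y$ infinite, we see that $I_{p(q)} \neq \sR_0$. By
Lemma~\ref{lm:methods} and Theorem~\ref{th:structure}, there is a twisted
algebra $\sA_q \supsetneq \sM$ whose ideal is $I_{p(q)}$. The union of a
chain of twisted algebras is again one. So by Zorn's lemma, $\sA_q$ is a
subalgebra of a maximal twisted algebra.

If $q \neq q'$, choose $Y \in q' \setminus q$. Then
$\one = \chi_Y + \chi_{\bN\setminus Y} \in I_{p(q)} + I_{p(q')}$. By
\eqref{eq:domain} and Lemma~\ref{lm:methods}, no twisted algebra contains
both $\sA_q$ and $\sA_{q'}$, even as subsets. There are
$2^{2^{\aleph_0}}$ free ultrafilters, which gives the lower bound. The
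upper bound holds because $\sS'_2$ has cardinality $2^{\aleph_0}$.

(2)~The first assertion follows from Theorem~\ref{th:structure}(2). For
the second, let $\sA^+(I,\sg)$ be a subalgebra of $\sA$, and let
$(I',\sg')$ be the method of~$\sA$. By \eqref{eq:domain}, $I \subset I'$
and $\sg'$ extends~$\sg$. Since $I' \neq \sR$, we get $I' = I$. Hence
$\sA \subset \sA^+(I,\sg)$.

(3)~This is immediate from~\eqref{eq:product}.
\end{proof}

\begin{remk}
The maximal ideals in (2) can be listed. Let $\Omega_p$ be the closure of
the two-sided shift orbit of $p$ in the compact space of free
ultrafilters. Then $a \in I_p$ iff, for every $k$, the set
$\set{j : |a_j| \leq \rho_j^{-k}}$ belongs to all members of~$\Omega_p$.
Testing with indicator functions, we find that $I_p \subset I_{p'}$ iff
$\Omega_{p'} \subset \Omega_p$. By Lemma~\ref{lm:ultrafilters}, the
maximal proper admissible ideals thus correspond bijectively to the
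minimal nonempty closed shift-invariant sets of free ultrafilters.
\end{remk}

\begin{remk}
\label{rk:nonunique}
Let $\sR_0 \neq I \neq \sR$. Then $I$ contains the indicator function $a$
of an infinite set $E$, since some element of $I$ exceeds some
$\rho_j^{-k}$ in modulus infinitely often. The partial sums of $a$ tend
to infinity, so they do not differ from a convergent sequence by an
element of~$I$. Hence $\sg(a)$ in \eqref{eq:partial-sums} can be given
any real value. The Wigner function $T := \kb{\tilde a}{\tilde a}$
satisfies $T \circ T = \sg(a)\,T$. So the underlying space of
$\sA^-(I,\sg)$, which does not depend on $\sg$, carries infinitely many
different products.
\end{remk}

\begin{remk}
The two bounds in Theorem~\ref{th:structure}(2) need not coincide. Let
$\sg$ be regular, with $I$ and $E$ as in Remark~\ref{rk:nonunique}. Put
$x^{(\nu)} := \sum_{j \in E,\, j \geq \nu} \rho_j^{-\nu} \eps_j$, and
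$$
\theta z := \sum_\nu \scal{\eps_\nu}{z} \,x^{(\nu)}, \qquad
\theta^\dagger y := \sum_\nu \bt_\sg(x^{(\nu)},y) \,\eps_\nu
\qquad (y,z \in D_I).
$$
Suppose that $\|P_j y\|, \|P_j z\| \leq \rho_j^l$. The vector $\theta z$
lies in $\sss'$ and is supported on the blocks in $E$, so it lies
in~$D_I$. By regularity,
$|\bt_\sg(x^{(\nu)},y)| \leq 2\rho_\nu^{l-\nu}$ for $\nu > l$, so
$\theta^\dagger y \in \sss$. The terms with $\nu > 2l + 1$ contribute an
absolutely convergent double series to $\bt_\sg(y,\theta z)$. Hence
$\bt_\sg(y,\theta z) = \scal{\theta^\dagger y}{z}$, and
$\theta \in \sA^+(I,\sg)$. The vectors $\theta\eps_\nu = x^{(\nu)}$ are
linearly independent modulo $\sss$, so $\theta \notin \sA^-(I,\sg)$.
\end{remk}

The product on $\sA^-(I,\sg)$ is in fact an extension of the twisted
product by continuity.

\begin{prop}
\label{pr:normal}
Each $\sA^-(I,\sg)$ has a locally convex topology such that the
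inclusions $\sS_2 \subset \sA^-(I,\sg) \subset \sS'_2$ are continuous,
$\sS_2$ is dense, the product is separately continuous, and the
involution is continuous.
\end{prop}

\begin{proof}
Write $\sA := \sA^-(I,\sg)$, and let $\sK$ be the span of the $\kb{x}{y}$
with $x,y \in D_I$. Then $\sT := \sS_2 + \sK$ is a $*$-ideal of~$\sA$.
The elements of $\sK$ are operators of finite rank on $D_I$, with trace
$\tr \kb{x}{y} = \bt_\sg(y,x)$. On $\sS_2$ we have the usual matrix
trace. An element of $\sS_2 \cap \sK$ is a finite sum of terms
$\kb{\phi}{\psi}$ with $\phi,\psi \in \sss$, so the two traces agree
there. They therefore define a linear functional $\tr$ on~$\sT$.

By checking the cases $T \in \sM$ and $T \in \sK$ separately, we obtain
$$
\tr(T \circ C) = \tr(C \circ T), \qquad
2^N \tr(T \circ f) = \duo{T}{f}
\qquad (T \in \sA,\ C \in \sT,\ f \in \sS_2).
$$
So $\tr(T \circ C)$ puts $\sA$ and $\sT$ in separating duality, and
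$\sS_2$ separates the points of each. Give $\sA$ the Mackey topology of
this duality. Then $\sS_2$ is dense, by the Hahn--Banach theorem. The two
inclusions, the involution, and the left and right multiplications are
weakly continuous, by the displayed identities. They are thus continuous
for the Mackey topologies, which on $\sS_2$ and $\sS'_2$ are the usual
ones.
\end{proof}

In particular, the final alternative in
Corollary~\ref{cr:topological}(2) cannot be omitted, even for normal
spaces of distributions.

We end with a criterion which mentions neither ultrafilters nor
summation methods. Let us say that a distribution \textit{can be
adjoined to} $\sM$ if it lies in some twisted algebra containing~$\sM$.

\begin{thm}
\label{th:gaps}
Let $x,y \in \sss'$ be nonzero. The Wigner function $\kb{x}{y}$ can be
adjoined to $\sM$ iff, for every $k \geq 1$, there are arbitrarily large
$t$ such that
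\begin{equation}
|x_n| + |y_n| \leq t^{-k} \qquad\text{whenever}\quad
t \leq |n| \leq t^k.
\label{eq:gaps}
\end{equation}
\end{thm}

\begin{proof}
Put $a := [x,x] + [y,y]$. A twisted algebra contains $\kb{x}{y}$ iff $x$
and $y$ lie in its domain. By Theorem~\ref{th:structure} and
Lemmas~\ref{lm:methods} and~\ref{lm:ultrafilters}, $\kb{x}{y}$ can
therefore be adjoined iff all the sets $E_{kr}(a)$ are infinite.

Suppose that they are. Given $k$, choose $r$ with $2^r \geq k$, take
$j \geq 1$ in $E_{2k+1,r}(a)$, and put $t := \rho_j$. Any $n$ with
$t \leq |n| \leq t^k$ lies in one of the blocks $j,\dots,j+r$. So
$(|x_n| + |y_n|)^2 \leq 2\rho_j^{-2k-1} \leq t^{-2k}$, as required.

Conversely, fix $k$ and $r$, and put $M := 2^{2r+3}$. Let $t \geq 3$
satisfy \eqref{eq:gaps} with the exponent $k' := M(N + k)$. Let $j \geq r$
be the least index with $\rho_{j-r} \geq t + 2$. Then
$\rho_{j-r} < (t + 2)^2 \leq t^4$, so $\rho_{j+r+1} \leq t^M$. The blocks
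$i$ with $|i - j| \leq r$ thus lie in the range
$t \leq |n| \leq t^{k'}$, and each has at most $t^{MN}$ elements. Hence
$a_i \leq t^{MN - 2k'} \leq t^{-Mk} \leq \rho_j^{-k}$ for these~$i$. So
$j \in E_{kr}(a)$, and $j$ tends to infinity with~$t$.
\end{proof}

For example, take $N = 1$ and $n_\nu := 2^{\nu!}$. The smooth
square-integrable function $\sum_{\nu\geq 1} n_\nu^{-1} f_{n_\nu 0}$ does
not lie in $\sM$, but it can be adjoined to~$\sM$.

\begin{corl}
\begin{enumerate}
\item[\textup{(1)}]
The vectors $x \in \ell^2$ for which $\kb{x}{x}$ can be adjoined to $\sM$
form a residual set.
\item[\textup{(2)}]
No twisted algebra contains $\sM$ together with $L^2(\bR^{2N})$, or with
$\sO_T$, or with any of the Sobolev-like spaces $\sG_{s,t}$
of~\cite{GBV1}.
\end{enumerate}
\end{corl}

\begin{proof}
(1)~For $k,m \geq 1$, consider the set of $x$ which satisfy
\eqref{eq:gaps} strictly, with $y = x$, for some $t \geq m$. It is open,
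and it contains the finitely supported sequences. There are countably
many such sets.

(2)~Let $x_n := (1 + |n|)^{-l}$. Then $\hat x = \hat x \x f_{00}$ lies in
$\sO_T$ by~(P4). For large $l$ it also lies in $L^2(\bR^{2N})$, and in
any given $\sG_{s,t}$, since these spaces are defined by polynomially
weighted $\ell^2$-norms of the matrix. But \eqref{eq:gaps} fails for
$k > l + 1$ and all large~$t$.
\end{proof}

\section{Conclusion and outlook}
\label{sec:outlook}

The Moyal algebra is the largest twisted algebra containing $\sE'_2$
whose product is positive or measurable. Without such a condition there
is no largest one, and the extensions of $\sM$ are governed by the
summation methods on proper admissible ideals. Three finer questions are
not settled here:
\begin{enumerate}
\item[(a)]
to extend the explicit criterion of Theorem~\ref{th:gaps} to matrices of
infinite rank;
\item[(b)]
to decide exactly when $\sA^+(I,\sg)$ is maximal, if the ideal $I$ is
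not;
\item[(c)]
to describe the twisted algebras which contain $\sE'_2$ but are not
comparable with~$\sM$.
\end{enumerate}
By Theorem~\ref{th:rigidity}, the products involved in (c) can be neither
positive nor measurable.

\end{document}
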